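\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\bS}{\mathbf{\Sigma}}

\begin{document}

\title[Non-abelian pro-countable groups]{Non-abelian pro-countable groups and Borel orbit equivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study tameness, that is, the property that all continuous actions induce Borel orbit equivalence relations, for Polish pro-countable groups that need not be abelian.

We prove that a solvable pro-countable group is tame iff it involves neither $\ZZ^\NN$ nor any of the groups $(\ZZ(p)^{<\NN})^\NN$. As an application we give a negative answer to a question of Solecki from 1995: there is a countable metabelian group $H$ that is not $p$-compact for any prime $p$, although $H^\NN$ is tame. Without solvability the picture changes. An extension of a tame abelian group by a compact group need not be tame, there is no common bound on the Borel ranks of orbit equivalence relations of tame groups, and no Borel condition characterizes the tame products of countable, virtually abelian groups.
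\end{abstract}

\maketitle

\section{Introduction}

A Polish group is \emph{pro-countable} if it is the inverse limit of a sequence of countable, discrete groups. The same groups occur in the literature as closed subgroups of countable products of countable, discrete groups, and as non-archimedean Polish groups with a two-sided invariant metric (see \cite{Ma1}). This paper is concerned with the question which of them are \emph{tame}, meaning that all their continuous actions on Polish spaces induce Borel orbit equivalence relations. Groups that are not tame are called \emph{wild}.

Our starting point is the approach of M.~Malicki \cite{Ma1}. He applied the theory of discrete abelian groups to the countable quotients of an abelian pro-countable group in order to extract from it, as a subquotient, an infinite direct product of infinite discrete groups. A complicated action of the product can then be transferred to the whole group. In \cite{Ma1} this serves to produce actions that are not essentially countable. We run the extraction along a derived series, and show that for solvable groups the products it finds are the only obstacles to tameness.

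The study of tameness goes back to R.~Sami \cite{Sa}, who asked whether all abelian Polish groups are tame. S.~Solecki \cite{So} showed that they are not, using the following notion. A countable group $H$ is \emph{$p$-compact} if for every decreasing sequence of subgroups of $\ZZ(p)\times H$, each of which projects onto $\ZZ(p)$, the intersection also projects onto $\ZZ(p)$. He proved that a product $\prod_n H_n$ of countable groups is tame provided that, for every prime $p$, all but finitely many $H_n$ are $p$-compact. He also proved the converse for abelian $H_n$, and left open the question whether it holds in general. Later, Malicki \cite{Ma2}, and L.~Ding and S.~Gao \cite{DiGa}, characterized tameness for all abelian pro-countable groups. By \cite{DiGa}, such a group is tame iff it involves neither $\ZZ^\NN$ nor $(\ZZ(p)^{<\NN})^\NN$ for any prime $p$. We know of no earlier answer to Solecki's question, and of no extension of these characterizations beyond abelian groups.

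In this paper we prove that the criterion of Ding and Gao is valid for all solvable pro-countable groups (Theorem \ref{thSolv}). It follows that the answer to Solecki's question is negative. There is even a metabelian group $H$ that fails to be $p$-compact for every $p$, and for which $H^\NN$ is tame (Theorem \ref{thQuestion}). We also determine all virtually solvable $H$ with $H^\NN$ tame (Theorem \ref{thProd}).

One might now expect the criterion of Ding and Gao to be the right one for all products. We show that it is not, and that no Borel criterion is. We construct a countable family of virtually abelian groups with finite Sylow subgroups whose product is wild, and such that the subfamilies with a tame product form a non-analytic set (Theorems \ref{thTrees} and \ref{thNoCrit}). The wild product is an extension of a tame abelian group by a compact group.

Finally, orbit equivalence relations of tame abelian pro-countable groups are known to have bounded complexity. They are potentially $\bP^0_6$ by \cite{DiGa}, and S.~Allison and A.~Shani \cite{AlSh} found the optimal bound for products. For tame solvable groups we bound the Borel rank in terms of the derived length, while for tame products in general the Borel rank can be arbitrarily high. These two statements concern the rank in the given topology. We make no claim that the potential complexity is unbounded.

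\section{Notation and basic facts}

Every pro-countable group $G$ is considered together with a neighborhood basis at the identity $G=V_0\geq V_1\geq\ldots$ consisting of open, normal subgroups. We put $G_n=G/V_n$, so that $G$ is the inverse limit of the $G_n$. If $G=\prod_n H_n$, we take $G_n=H_0\times\ldots\times H_{n-1}$. A Polish group $G$ \emph{involves} a Polish group $P$ if some closed subgroup of $G$ admits a continuous homomorphism onto $P$. Such a homomorphism is automatically open. For a continuous action of $G$ on a Polish space $X$, the orbit equivalence relation is denoted by $E^X_G$.

By $\ZZ(p)$ we denote the cyclic group of order $p$, and by $\ZZ(p)^{<\NN}$ the discrete direct sum of countably infinitely many copies of it. A \emph{section} of a group is a quotient of a subgroup. A countable group is \emph{$p$-small} if it is torsion and has no section isomorphic to $\ZZ(p)^{<\NN}$. A torsion abelian group is $p$-small iff it has finitely many elements of order $p$, iff its $p$-component satisfies the descending chain condition on subgroups (see \cite[Theorem 25.1]{Fu}).

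We call a pro-countable group \emph{thin} if, for every prime $p$, the group $V_n/V_{n+1}$ is $p$-small for all but finitely many $n$. Point (1) below shows that this does not depend on the choice of the basis.

\begin{lemma}\label{leThin}
\begin{enumerate}
\item The class of $p$-small groups is closed under sections and extensions.
\item If $N$ is a closed, normal subgroup of a pro-countable group $G$, then $G$ is thin iff both $N$ and $G/N$ are thin.
\item A thin group involves neither $\ZZ^\NN$ nor $(\ZZ(p)^{<\NN})^\NN$ for any prime $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) only extensions need an argument. Let $N$ be normal in $H$, and let $B/C\cong\ZZ(p)^{<\NN}$ be a section of $H$. Then $(B\cap N)C/C$ is a section of $N$, and $B/(B\cap N)C$ is a section of $H/N$. Both are elementary abelian $p$-groups, and one of them is infinite.

Point (2) follows from (1) and the exact sequences
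\[ 1\to (N\cap V_n)/(N\cap V_{n+1})\to V_n/V_{n+1}\to V_nN/V_{n+1}N\to 1. \]
Closed subgroups of thin groups are thin by (1), and so are their quotients by (2). The groups listed in (3) are not thin.
\end{proof}

A \emph{tower} $T$ is an inverse sequence of countable groups $T_n$ with homomorphisms $\pi^m_n:T_m\to T_n$, $m\geq n$, which need not be surjective. We write $\pi$ when the indices are clear. A \emph{system} in $T$ is a sequence $S$ of sets $S_n\subseteq T_n$ with $\pi[S_{n+1}]\subseteq S_n$. A system of subgroups is a \emph{subtower}, and a subtower of $G$ is a subtower of $(G_n)$. For a system $S$ define systems $S^\alpha$ by
\[ S^0_n=S_n,\qquad S^{\alpha+1}_n=\bigcap_{m\geq n}\pi^m_n[S^\alpha_m],\qquad S^\lambda_n=\bigcap_{\alpha<\lambda}S^\alpha_n \ \text{ for limit } \lambda. \]
A \emph{thread} of $S$ is a sequence $a_n\in S_n$ with $\pi(a_{n+1})=a_n$. We let $S^\infty_n$ be the set of $n$th terms of threads, so $S^\infty_n\subseteq S^\alpha_n$ for every $\alpha$. A system is \emph{onto} if $\pi[S_{n+1}]=S_n$ for all $n$, equivalently if $S=S^\infty$. The \emph{height} $\hgt(T)$ of a tower is the least $\alpha$ such that $T^\alpha$ is onto. It is a countable ordinal.

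The next two lemmas say that $G$ is tame iff the heights of its subtowers have a countable bound. This is Solecki's method of group trees and coset trees \cite{So}, which builds on work of M.~Makkai \cite{Mak} and was also used in \cite{DiGa,Ma2}. We need it for arbitrary pro-countable groups and with control of the rank, so we give the proofs.

\begin{lemma}\label{leUpper}
Let $G$ be pro-countable, and let $\alpha<\omega_1$. If $\hgt(T)\leq\alpha$ for all subtowers $T$ of $G$, then $G$ is tame. If $\alpha$ is finite, every $E^X_G$ is $\bP^0_{2\alpha+4}$.
\end{lemma}

\begin{proof}
For $x\in X$ put $C_n(x)=\overline{V_nx}$. Then $gC_n(x)=C_n(gx)$, $C_n(x)=\overline{V_nC_{n+1}(x)}$, and $\bigcap_nC_n(x)=\{x\}$. Hence, for $x,y\in X$, the sets
\[ S_n=S_n(x,y)=\{gV_n: gC_n(x)=C_n(y)\} \]
form a system whose threads correspond to the elements $g\in G$ with $gx=y$. The system $T=S(x,x)$ is a subtower of $G$, and each $S_n$ is empty or a left coset of $T_n$. By induction on $\beta$, each $S^\beta_n$ is empty or a left coset of $T^\beta_n$.

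Suppose that all $S^\alpha_n$ are non-empty. Then $\pi[S^\alpha_{n+1}]$ is a coset of $\pi[T^\alpha_{n+1}]=T^\alpha_n$ contained in $S^\alpha_n$, so it is equal to $S^\alpha_n$. Thus $S$ has a thread. The converse is clear, and therefore
\[ xE^X_Gy\ \Leftrightarrow\ \forall n\,\exists a\in G_n\ (a\in S^\alpha_n(x,y)). \]
The condition $gV_n\in S_n(x,y)$ says that $V_ngx$ and $V_ny$ meet the same basic open sets, so it is $\bP^0_2$. By induction, $a\in S^\beta_n(x,y)$ is a Borel condition for $\beta<\omega_1$, and a $\bP^0_{2\beta+2}$ condition for finite $\beta$.
\end{proof}

\begin{lemma}\label{leLower}
Every pro-countable group $G$ has a continuous action on a Polish space $Y$ with the following property. If $1\leq\alpha<\omega_1$ and $E^Y_G$ is $\bP^0_\alpha$, then $\hgt(T)\leq\alpha$ for all subtowers $T$ of $G$.
\end{lemma}

\begin{proof}
Let $G$ act by left translations on $X=\prod_n2^{G_n}$ and on the discrete space $\bigsqcup_nG_n$, and let $Y$ be the product of these two spaces. Fix a subtower $T$, and let $x\in X$ be the point $(T_n)$. The stabilizer of $x$ consists of the threads of $T$.

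We use Vaught transforms. Say that a coset $a\in G_n$ \emph{forces} a Borel set $B\subseteq X$ if $gx\in B$ for comeager many $g\in a$. We claim that
\begin{equation}\label{eqForce}
\text{if $B$ is $\bP^0_\beta$, $a\in G_n$ forces $B$, and $u\in T^\beta_n$, then $au$ forces $B$.}
\end{equation}

Let $\beta=1$, so that $gx\in B$ for all $g\in a$. Fix $g\in au$. For $m\geq n$ choose $h\in u$ with $hV_m\in T_m$. Then $gh^{-1}\in a$, so $gh^{-1}x\in B$, and this point agrees with $gx$ on all coordinates up to $m$. As $B$ is closed, $gx\in B$.

Let $\beta>1$, and write $X\setminus B=\bigcup_kB_k$, where $B_k$ is $\bP^0_{\beta_k}$ and $1\leq\beta_k<\beta$. If $au$ does not force $B$, then some $b\in G_m$ with $m\geq n$ and $\pi(b)=au$ forces some $B_k$. Since $u\in T^{\beta_k+1}_n$, there is $w\in T^{\beta_k}_m$ with $\pi(w)=u$. By the inductive hypothesis, $bw^{-1}$ forces $B_k$. But $\pi(bw^{-1})=a$, so $a$ does not force $B$. This proves \eqref{eqForce}.

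Now let $E^Y_G$ be $\bP^0_\alpha$, and let $1_n$ be the identity of $G_n$. The set
\[ V_nx=\{y\in X:(x,1_n)E^Y_G(y,1_n)\} \]
is $\bP^0_\alpha$, and it is forced by $1_n$. Hence it is forced by every $u\in T^\alpha_n$. In particular, $gx\in V_nx$ for some $g\in u$, so $u$ contains an element fixing $x$. Thus $T^\alpha_n=T^\infty_n$.
\end{proof}

We will also use the following two theorems.

\begin{theorem}[Mackey, Hjorth, see {\cite[Theorem 3.5.2]{Ga}}]\label{thMac}
If a closed subgroup $H$ of a Polish group $G$ acts continuously on a Polish space $X$, then $G$ acts continuously on a Polish space $Y$ containing $X$ as a closed subset, in such a way that $E^X_H=E^Y_G\cap X^2$.
\end{theorem}

\begin{theorem}[Solecki \cite{So}]\label{thSol}
The groups $\ZZ^\NN$ and $(\ZZ(p)^{<\NN})^\NN$, for $p$ prime, are wild.
\end{theorem}

An action of a quotient of $H$ is also an action of $H$. So, by Theorem \ref{thMac}, every group that involves a wild group is wild.

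\section{Main results}

We begin with the extraction of a direct product. The statement of the next lemma is known (see \cite{DiGa,Ma2}). The proof follows the diagonal construction of \cite{Ma1}, with characters in place of disjoint supports.

\begin{lemma}\label{leExtract}
An abelian pro-countable group $A$ that is not thin involves $\ZZ^\NN$ or $(\ZZ(p)^{<\NN})^\NN$ for some prime $p$.
\end{lemma}

\begin{proof}
\emph{Case 1.} For every $n$ there is $m>n$ such that $V_n/V_m$ is not torsion. Choose $n_0<n_1<\ldots$ and $g_k\in V_{n_k}$ of infinite order modulo $V_{n_{k+1}}$. The homomorphism $(c_k)\mapsto\sum_kc_kg_k$ from $\ZZ^\NN$ to $A$ is continuous. If $c_k$ is the first non-zero coordinate, the sum is not in $V_{n_{k+1}}$. So this homomorphism is a topological embedding, and its image is closed.

\emph{Case 2.} Otherwise, after passing to an open subgroup and to a subsequence of the basis, we can assume that all $A/V_n$ are torsion, and that for some prime $p$ no $V_n/V_{n+1}$ is $p$-small. Let $(n_k)$ list every natural number infinitely often. We construct $g_k\in V_{n_k}$ and homomorphisms $\chi_k:A\to\QQ/\ZZ$ vanishing on $V_{n_k+1}$ so that
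\[ \chi_k(g_k)=1/p,\qquad \chi_k(g_j)=0\ \text{ for } j\neq k. \]

At step $k$ put $n=n_k$ and $W=V_n\cap\bigcap_{j<k}\ker\chi_j$. The group $V_n/W$ embeds in $(\QQ/\ZZ)^k$, so it is $p$-small. By Lemma \ref{leThin}, the image of $W$ in $V_n/V_{n+1}$ is not $p$-small, and so it has infinitely many elements of order $p$. The images of $g_0,\ldots,g_{k-1}$ generate a finite subgroup $\Phi$ of $A/V_{n+1}$. Choose $g_k\in W$ whose image has order $p$ and lies outside $\Phi$. As $\QQ/\ZZ$ is divisible, there is a character of $A/V_{n+1}$ that vanishes on $\Phi$ and sends the image of $g_k$ to $1/p$. It defines $\chi_k$.

Let $C$ be the closed subgroup generated by all $g_k$. For every $n$, an element $g\in C$ is congruent modulo $V_{n+1}$ to a finite sum $\sum_kc_kg_k$, and then $\chi_k(g)=c_k/p$ whenever $n_k\leq n$. Identifying $\ZZ(p)$ with the subgroup generated by $1/p$, we see that $(\chi_k)$ is a continuous homomorphism
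\[ C\to\prod_n\ \bigoplus_{k:\,n_k=n}\ZZ(p). \]
It is surjective, because $\sum_n\gamma_n$ converges whenever each $\gamma_n$ is a finite combination of elements $g_k$ with $n_k=n$.
\end{proof}

Next we estimate heights. Call a tower $T$ \emph{thin} if all $T_n$ are torsion and, for every prime $p$, the kernel of $\pi^{n+1}_n$ is $p$-small for all but finitely many $n$. The abelian case is handled by an argument of Solecki \cite{So}.

\begin{lemma}\label{leAb}
If all kernels of the maps $\pi^{n+1}_n$ in a tower $T$ are finite, then $\hgt(T)\leq1$. If $T$ is a thin tower of abelian groups, then $\hgt(T)\leq2$.
\end{lemma}

\begin{proof}
Suppose that $\ker\pi^{n+1}_n$ satisfies the descending chain condition, and let $a\in T^1_n$. The sets
\[ \{b\in\pi^m_{n+1}[T_m]:\pi(b)=a\},\qquad m>n, \]
form a decreasing sequence of cosets of subgroups of this kernel. The sequence is eventually constant, so $a\in\pi[T^1_{n+1}]$. Consequently, if the chain condition holds for all $n\geq n_0$, then $T^1_n=T^\infty_n$ for $n\geq n_0$, and $T^2_n\subseteq\pi[T^1_{n_0}]=T^\infty_n$ for $n<n_0$.

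This gives the first statement. For the second, apply it to each primary component of $T$ separately.
\end{proof}

The following reduction is the step that takes us beyond abelian groups. Instead of intersecting a subtower with a fixed normal subgroup of $G$, we use verbal subgroups of the subtower itself, because these commute with taking images. Below, $W(B)$ denotes either a fixed term of the derived series of a group $B$, or the subgroup generated by the $e$th powers in $B$, for a fixed $e$.

\begin{lemma}\label{leVerbal}
Let $T$ be a tower, let $K$ be the subtower given by $K_n=W(T_n)$, and suppose that $\hgt(K)\leq\alpha$. Then the quotients $Q_n=T^\alpha_n/K^\alpha_n$ form a tower such that
\begin{enumerate}
\item $W(Q_n)$ is trivial for every $n$,
\item the kernel of $Q_{n+1}\to Q_n$ is a section of the kernel of $T_{n+1}\to T_n$,
\item $\hgt(T)\leq\alpha+\hgt(Q)$.
\end{enumerate}
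\end{lemma}

\begin{proof}
We show by induction on $\beta$ that $K^\beta_n$ is a normal subgroup of $T^\beta_n$ containing $W(T^\beta_n)$. If this holds for $\beta$, then for $m\geq n$ the group $\pi^m_n[K^\beta_m]$ is normal in $\pi^m_n[T^\beta_m]$, and it contains
\[ \pi^m_n[W(T^\beta_m)]=W(\pi^m_n[T^\beta_m]). \]
Intersecting over $m$, and using that $W$ is monotone, we get the statement for $\beta+1$. At limit stages we intersect in the same way. So $Q$ is well defined, and (1) holds.

Let $a\in T^\alpha_{n+1}$ and $\pi(a)\in K^\alpha_n$. Since $K^\alpha$ is onto, $\pi(a)=\pi(k)$ for some $k\in K^\alpha_{n+1}$. Then $ak^{-1}$ lies in the kernel of $\pi$ and represents the same element of $Q_{n+1}$ as $a$. This proves (2).

Again because $K^\alpha$ is onto, $K^\alpha_n$ is contained in $T^\infty_n$, and hence in all the groups $\pi^m_n[T^\gamma_m]$. By induction, $Q^\beta_n=T^{\alpha+\beta}_n/K^\alpha_n$ for all $\beta$. If $Q^\beta$ is onto, then so is $T^{\alpha+\beta}$, which gives (3).
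\end{proof}

\begin{corollary}\label{coHeight}
If $T$ is a thin tower of solvable groups of derived length at most $d$, then $\hgt(T)\leq2d$.
\end{corollary}

\begin{proof}
The case $d=0$ is trivial. For $d\geq1$ let $W(B)=B^{(d-1)}$. Then $K$ is a thin tower of abelian groups, so Lemma \ref{leVerbal} applies with $\alpha=2$, by Lemma \ref{leAb}. The tower $Q$ is thin, and its groups have derived length at most $d-1$. By induction, $\hgt(T)\leq2+2(d-1)$.
\end{proof}

\begin{theorem}\label{thSolv}
Let $G$ be a pro-countable group that is solvable, or just has an open solvable subgroup. The following conditions are equivalent.
\begin{enumerate}
\item $G$ is tame.
\item $G$ involves neither $\ZZ^\NN$ nor $(\ZZ(p)^{<\NN})^\NN$ for any prime $p$.
\item $G$ is thin.
\end{enumerate}
If they hold, and some open subgroup has derived length at most $d$, then every $E^X_G$ is $\bS^0_{4d+5}$.
\end{theorem}

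\begin{proof}
The implication (1)$\Rightarrow$(2) follows from Theorems \ref{thMac} and \ref{thSol}.

For (2)$\Rightarrow$(3), note that $G$ is thin as soon as some $V_n$ is thin. So we can assume that $G$ is solvable, and use induction on its derived length $d\geq1$. The closure $A$ of $G^{(d-1)}$ is abelian and normal, and $G/A$ has derived length at most $d-1$. Both $A$ and $G/A$ satisfy (2). Hence $A$ is thin by Lemma \ref{leExtract}, and $G/A$ is thin by the inductive hypothesis. By Lemma \ref{leThin}, $G$ is thin.

For (3)$\Rightarrow$(1), choose $n$ so large that $U=V_n$ has derived length at most $d$, and all $U/V_m$, $m\geq n$, are torsion. Every subtower of $U$ is thin, so its height is at most $2d$ by Corollary \ref{coHeight}. By Lemma \ref{leUpper}, for every continuous action of $G$ on a Polish space $X$, the relation $E^X_U$ is $\bP^0_{4d+4}$. Write $G=\bigcup_kUg_k$. Then
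\[ xE^X_Gy\ \Leftrightarrow\ \exists k\ (g_kx\,E^X_U\,y), \]
so $E^X_G$ is $\bS^0_{4d+5}$.
\end{proof}

We now turn to groups of unbounded derived length. In the construction below, an element of prime order is removed from a tower only after infinitely many elements, of other prime orders, have been removed. Iterating this along a tree produces large heights, although each prime contributes only a finite group to each factor.

Trees are non-empty subsets of $\NN^{<\NN}$ closed under initial segments. We write $ti$ for the child of $t$ with last entry $i$, and $t^-$ for the parent of $t\neq\emptyset$. The rank function of a well-founded tree is given by $r(t)=\sup\{r(s)+1: s\text{ is a child of }t\text{ in the tree}\}$.

Fix pairwise distinct primes $q_t$, $t\in\NN^{<\NN}$. Define finite groups $B_t$, $N_t$, $F_t$ recursively by
\[ B_\emptyset=\{1\},\qquad B_{ti}=F_t,\qquad N_t=\ZZ(q_t)^{B_t},\qquad F_t=N_t\rtimes B_t, \]
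where $B_t$ acts on $N_t$ by left translations. We regard $N_t$ and $B_t$ as subgroups of $F_t$. The primes dividing $|F_t|$ are the $q_s$ with $s\subseteq t$. The group $F_t$ acts on each $N_{ti}$, and we put
\[ M_t=\bigoplus_iN_{ti},\qquad H_t=M_t\rtimes F_t. \]
Each $H_t$ is solvable, torsion and virtually abelian, and its Sylow subgroups are finite. Its elements are pairs $(v,f)$ with $v\in M_t$ and $f\in F_t$. We have homomorphisms
\[ \kappa_t:H_t\to F_t,\quad\kappa_t(v,f)=f,\qquad\qquad\theta_{ti}:H_t\to F_{ti},\quad\theta_{ti}(v,f)=(v(i),f). \]
Let $c_{ti}\in N_{ti}$ be the characteristic function of the set $B_t\subseteq F_t$. For $f\in F_t$ we have, in the group $F_{ti}$,
\begin{equation}\label{eqConj}
c_{ti}\,f\,c_{ti}^{-1}=(c_{ti}-f\cdot c_{ti},\,f),\qquad\text{and}\qquad f\cdot c_{ti}=c_{ti}\ \Leftrightarrow\ f\in B_t.
\end{equation}

For a tree $\tau$ define
\[ G_\tau=\prod_{t\in\tau}H_t. \]
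Enumerate $\NN^{<\NN}$ as $t_0=\emptyset,t_1,\ldots$ so that parents precede their children, and put $I_n=\{t_0,\ldots,t_{n-1}\}$. For $G=G_\tau$ we take $G_n=\prod_{t\in\tau\cap I_n}H_t$.

\begin{lemma}\label{leWF}
If $\tau$ is well-founded, the heights of subtowers of $G_\tau$ have a countable bound.
\end{lemma}

\begin{proof}
Let $\tau^+=\tau\cup\{ti:t\in\tau,\ i\in\NN\}$, and let $r$ be the rank function of $\tau^+$. Fix a subtower $T$. By an \emph{$s$-element} we mean an element whose order is a power of $q_s$. We show by induction on $r(s)$ that, for $s\in\tau^+$ and all $n$,
\begin{equation}\label{eqSettle}
\text{every $s$-element of $T^{r(s)+1}_n$ belongs to $T^\infty_n$.}
\end{equation}
Every element of $G_n$ is the product of its primary parts. These are powers of it, and they are $s$-elements for various $s\in\tau^+$. So \eqref{eqSettle} will give $\hgt(T)\leq r(\emptyset)+1$.

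Put $\alpha=r(s)$, and let $a\in T^{\alpha+1}_n$ be an $s$-element. It is enough to extend $a$ to an $s$-element of $T^{\alpha+1}_{n+1}$, since repeating this produces a thread. Let $t=t_n$. If $t\notin\tau$, then $G_{n+1}=G_n$ and $a$ extends itself. So let $G_{n+1}=G_n\times H_t$. The groups
\[ R_m=\pi^m_{n+1}[T^\alpha_m],\qquad m>n, \]
decrease, and their intersection is $T^{\alpha+1}_{n+1}$. Each $R_m$ contains an element $(a,h_m)$. Replacing it by its $q_s$-primary part, we can assume that it is an $s$-element.

\emph{Case 1.} $s\not\subseteq t$. Then $q_s$ does not divide $|F_t|$, so all $h_m$ lie in the $q_s$-component of $M_t$, which is finite. Some $h$ is equal to $h_m$ for infinitely many $m$, and $(a,h)$ is the required extension.

\emph{Case 2.} $s\subseteq t$. Choose an infinite set $J$ on which $\kappa_t(h_m)$ is constant, and fix $l\in J$. For $m\in J$, the element $z=(1,h_m^{-1}h_l)$ belongs to $T^\alpha_{n+1}$, and $h_m^{-1}h_l\in M_t$. The primary parts of $z$ are therefore $ti$-elements of $T^\alpha_{n+1}$, for various $i$. Each $ti$ is in $\tau^+$ and properly extends $s$, so $r(ti)+1\leq\alpha$. By the inductive hypothesis, $z\in T^\infty_{n+1}\subseteq R_m$. Hence $(a,h_l)=(a,h_m)z\in R_m$ for all $m\in J$, and $(a,h_l)$ is the required extension.
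\end{proof}

For $1\leq\alpha<\omega_1$, call a well-founded tree with rank function $r$ \emph{$\alpha$-regular} if $r(\emptyset)=\alpha$, every non-terminal node has infinitely many children, and for $\beta<r(t)$ only finitely many children of $t$ have rank less than $\beta$. A tree in which every node has infinitely many children contains an $\alpha$-regular subtree for every $\alpha$. Indeed, we give a node of rank $\delta+1$ infinitely many children, all of rank $\delta$, and we give a node of limit rank $\lambda$ a sequence of children whose ranks strictly increase to $\lambda$.

\begin{lemma}\label{leHigh}
If $\tau$ contains an $\alpha$-regular subtree $\sigma$, then $G_\tau$ has a subtower of height at least $\alpha$.
\end{lemma}

\begin{proof}
Let $r$ be the rank function of $\sigma$. Let $T_n$ consist of all $x\in G_n$ such that
\begin{enumerate}[(a)]
\item $\theta_t(x(t^-))=c_t\,\kappa_t(x(t))\,c_t^{-1}$ for every $t\in\sigma\cap I_n$ other than $\emptyset$,
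\item $\kappa_t(x(t))\in B_t$ for every terminal node $t$ of $\sigma$ lying in $I_n$.
\end{enumerate}
Condition (a) equates homomorphisms, and (b) defines a subgroup, so $T$ is a subtower.

First let $x\in G_\tau$ be a thread of $T$. We show by induction on $r(t)$ that $\kappa_t(x(t))\in B_t$ for all $t\in\sigma$. For terminal $t$ this is (b). Otherwise write $x(t)=(v,f)$. As $v$ has finite support, there is a child $ti\in\sigma$ with $v(i)=0$. By the inductive hypothesis, $f'=\kappa_{ti}(x(ti))$ lies in $B_{ti}=F_t$. By (a) and \eqref{eqConj},
\[ (0,f)=(c_{ti}-f'\cdot c_{ti},\,f'), \]
so $f=f'\in B_t$. In particular,
\begin{equation}\label{eqRoot}
\kappa_\emptyset\text{ is trivial on }T^\infty_1\leq H_\emptyset.
\end{equation}

Now let $n\geq1$. Call $x\in T_n$ \emph{$\beta$-good} if
\[ \theta_t(x(t^-))\in c_tB_tc_t^{-1}\quad\text{whenever } t\in\sigma\setminus\{\emptyset\},\ t^-\in I_n\text{ and }r(t)<\beta. \]
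We claim that $\beta$-good elements of $T_n$ belong to $T^\beta_n$. This is clear for $\beta=0$, and the limit step is immediate. For the successor step it suffices to extend a $(\beta+1)$-good $x\in T_n$, for any given $m>n$, to a $\beta$-good $y\in T_m$.

We define $y(t)$ for $t\in\tau\cap(I_m\setminus I_n)$ in the order of the enumeration. If $t\notin\sigma$, put $y(t)=1$. If $t\in\sigma$, put
\[ f_t=c_t^{-1}\,\theta_t(y(t^-))\,c_t,\qquad J_t=\{i: ti\in\sigma,\text{ and }r(ti)<\beta\text{ or }ti\in I_m\}, \]
and let $y(t)=(v,f_t)$, where $v(i)=c_{ti}-f_t\cdot c_{ti}$ for $i\in J_t$, and $v(i)=0$ for other $i$. By \eqref{eqConj},
\begin{equation}\label{eqChild}
\theta_{ti}(y(t))=c_{ti}f_tc_{ti}^{-1}\in c_{ti}B_{ti}c_{ti}^{-1}\qquad\text{for }i\in J_t.
\end{equation}
We must check that $v$ has finite support. If $r(t)>\beta$, then $J_t$ is finite by regularity. If $r(t)\leq\beta$, then $f_t\in B_t$. Indeed, for $t^-\in I_n$ this holds because $x$ is $(\beta+1)$-good, and for $t^-\notin I_n$ it holds by \eqref{eqChild} applied to $t^-$, since $t\in I_m$. By \eqref{eqConj}, in this case $v=0$.

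Condition (a) holds for $y$ by the choice of $f_t$. Condition (b) holds because terminal nodes have rank $0\leq\beta$. By \eqref{eqChild} and the assumption on $x$, the element $y$ is $\beta$-good. The claim is proved.

Finally, let $\beta<\alpha$, and fix $f\neq1$ in $F_\emptyset\cong\ZZ(q_\emptyset)$. Only finitely many children $t=(i)$ of $\emptyset$ in $\sigma$ have rank less than $\beta$. Put $v(i)=c_t-f\cdot c_t$ for these $i$, and $v(i)=0$ for the others. Then $(v,f)$ is a $\beta$-good element of $T_1=H_\emptyset$. It lies in $T^\beta_1$ by the claim, but not in $T^\infty_1$ by \eqref{eqRoot}. So $\hgt(T)>\beta$ for all $\beta<\alpha$.
\end{proof}

\begin{theorem}\label{thTrees}
Let $\tau$ be a tree.
\begin{enumerate}
\item If $\tau$ is well-founded, then $G_\tau$ is tame.
\item If $1\leq\alpha<\omega_1$ and $\tau$ contains an $(\alpha+1)$-regular subtree, then some continuous action of $G_\tau$ induces an orbit equivalence relation that is not $\bP^0_\alpha$.
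\item If $\tau$ contains a subtree in which every node has infinitely many children, then $G_\tau$ is wild.
\end{enumerate}
\end{theorem}

\begin{proof}
Point (1) follows from Lemmas \ref{leUpper} and \ref{leWF}, and (2) from Lemmas \ref{leLower} and \ref{leHigh}. In (3), the assumption of (2) holds for every $\alpha$. The action given by Lemma \ref{leLower} does not depend on $\alpha$, so its orbit equivalence relation is not Borel.
\end{proof}

\section{Applications}

We first specialize the positive results to direct products.

\begin{theorem}\label{thProd}
\begin{enumerate}
\item Let $H_n$, $n\in\NN$, be countable solvable groups of bounded derived length. Then $\prod_nH_n$ is tame iff, for every prime $p$, all but finitely many $H_n$ are $p$-small.
\item Let $H$ be a countable, virtually solvable group. Then $H^\NN$ is tame iff $H$ is $p$-small for every prime $p$.
\end{enumerate}
\end{theorem}

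\begin{proof}
Point (1) is a case of Theorem \ref{thSolv}.

In (2), if $H$ is not $p$-small, then it has a section isomorphic to $\ZZ$ or $\ZZ(p)^{<\NN}$, so $H^\NN$ is wild by Theorems \ref{thMac} and \ref{thSol}. Suppose that $H$ is $p$-small for every $p$. Let $R$ be a normal subgroup of $H$ of finite index $e$ and derived length $d$. Given a subtower $T$ of $H^\NN$, apply Lemma \ref{leVerbal} with $W(B)$ the subgroup generated by the $e$th powers. We have $K_n\leq R^n$, so $\hgt(K)\leq2d$ by Corollary \ref{coHeight}. The kernels in $Q$ are sections of $H$ of finite exponent. They are virtually solvable, and an abelian group of finite exponent that is $p$-small for all $p$ is finite, so these kernels are finite. By Lemma \ref{leAb}, $\hgt(T)\leq2d+1$, and Lemma \ref{leUpper} applies.
\end{proof}

Now we can answer Solecki's question.

\begin{theorem}\label{thQuestion}
There is a countable metabelian group $H$ such that $H^\NN$ is tame, and $H$ is not $p$-compact for any prime $p$.
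\end{theorem}

\begin{proof}
Choose pairwise disjoint, infinite sets of primes $P_p$ with $p\notin P_p$, indexed by all primes $p$. Let
\[ A_p=\bigoplus_{q\in P_p}\ZZ(q)^{\ZZ(p)},\qquad H=\bigoplus_p\,(A_p\rtimes\ZZ(p)), \]
where $\ZZ(p)$ acts on each summand by translations. The group $H$ is an extension of $\bigoplus_pA_p$ by $\bigoplus_p\ZZ(p)$, and both of these are torsion abelian groups with finite primary components. So $H$ is metabelian and $q$-small for every prime $q$. By Theorem \ref{thProd}, $H^\NN$ is tame.

Fix $p$. For $q\in P_p$ let $a_q\in\ZZ(q)^{\ZZ(p)}$ be a non-constant function, so that no non-trivial element of $\ZZ(p)$ fixes $a_q$. Put
\[ D_k=\{(v,f)\in A_p\rtimes\ZZ(p): v(q)=a_q-f\cdot a_q\text{ for all }q\in P_p\text{ with }q<k\}. \]
These sets form a decreasing sequence of subgroups of $H$, and each $f\in\ZZ(p)$ occurs as the second coordinate of an element of each $D_k$. If $(v,f)\in\bigcap_kD_k$, then $f$ is trivial, because $v$ has finite support. Thus the groups
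\[ \{(f,(v,f)):(v,f)\in D_k\}\leq\ZZ(p)\times H \]
decrease and project onto $\ZZ(p)$, while their intersection has trivial projection.
\end{proof}

By Theorem \ref{thSolv} and Lemma \ref{leThin}, a solvable pro-countable group is tame whenever it has a tame closed, normal subgroup with a tame quotient. The last theorem shows that this fails for products of solvable groups of unbounded derived length, as do the criterion and the rank bound of Theorem \ref{thSolv}.

\begin{theorem}\label{thNoCrit}
The countable, solvable, virtually abelian groups $H_t$, $t\in\NN^{<\NN}$, have the following properties.
\begin{enumerate}
\item The group $G=\prod_tH_t$ is wild, but it involves neither $\ZZ^\NN$ nor any of the groups $(\ZZ(p)^{<\NN})^\NN$. It has a closed, normal, tame abelian subgroup with a compact quotient.
\item For every $1\leq\alpha<\omega_1$ there is $I\subseteq\NN^{<\NN}$ such that $\prod_{t\in I}H_t$ is tame and has a continuous action whose orbit equivalence relation is not $\bP^0_\alpha$.
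\item The set of all $I\subseteq\NN^{<\NN}$ such that $\prod_{t\in I}H_t$ is tame is not analytic. In particular, it is not Borel.
\end{enumerate}
\end{theorem}

\begin{proof}
The group $G$ is wild by Theorem \ref{thTrees}(3). Every $H_t$ is $p$-small for all $p$, so $G$ is thin, and Lemma \ref{leThin}(3) applies. The closed, normal subgroup $\prod_tM_t$ is abelian and thin, hence tame, and the quotient is $\prod_tF_t$. This proves (1).

For (2), let $I$ be an $(\alpha+1)$-regular tree, and apply Theorem \ref{thTrees}(1) and (2).

For (3), fix a map $\nu:\NN\to\NN$ all of whose fibers are infinite. To a tree $\xi$ assign the tree
\[ \tau(\xi)=\{t\in\NN^{<\NN}:\nu\circ t\in\xi\}. \]
This assignment is continuous. If $\xi$ is well-founded, so is $\tau(\xi)$. If $\xi$ has an infinite branch $z$, then $\{t:\nu\circ t\subseteq z\}$ is a subtree of $\tau(\xi)$ in which every node has infinitely many children. By Theorem \ref{thTrees},
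\[ G_{\tau(\xi)}\text{ is tame}\ \Leftrightarrow\ \xi\text{ is well-founded}. \]
The set of well-founded trees is not analytic (see \cite[Theorem 27.1]{Ke}), so neither is the set in (3).
\end{proof}

\end{document}
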